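# A short proof of the Klyachko–Lurye theorem by ordering the letters of the relator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the full Klyachko–Lurye theorem on relative presentations $\langle G,t\mid w^k\rangle$ with $w$ unimodular. An explicit height function orders the letters of $w$, and one Euler characteristic count then gives all three assertions. The proof uses no change of presentation, car motion or linear programming. We also show by an example that the hypothesis on involutions cannot be dropped, as Klyachko and Lurye conjectured.

## 1. Introduction

Let $G$ be a group and $F=G*\langle t\rangle_\infty$. A word $w\in F$ is *unimodular* if the exponent sum of $t$ in $w$ is $1$. Put
$$\widetilde G=F/\langle\!\langle w^k\rangle\!\rangle ,\qquad G^t=t^{-1}Gt .$$
For a word $u$ in the alphabet $G\cup\{t^{\pm1}\}$, let $|u|$ be its number of letters $t^{\pm1}$. If $u=1$ in $\widetilde G$, let $\operatorname{Area}(u)$ be the least $N$ such that $u$ is a product in $F$ of $N$ conjugates of $w^{\pm k}$.

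**Theorem** (Klyachko–Lurye [KL]). *Let $G$ be any group, let $w$ be unimodular, and let $k\ge2$.*

**(a)** *The natural map $G\to\widetilde G$ is injective.*

**(b)** *$\langle G,G^t\rangle=G*G^t$ in $\widetilde G$.*

**(c)** *If $k\ge3$ or $G$ has no involutions, then $\widetilde G$ is hyperbolic relative to $G$ in the sense of Osin [Os]: there is a constant $C$ such that $\operatorname{Area}(u)\le C|u|$ for every word $u$ that is trivial in $\widetilde G$.*

### Previous proofs

For torsion-free $G$, part (a) follows from Klyachko's theorem [Kl], and part (c) is due to Le Thi Giang [Le].

The proof in [KL] first applies Klyachko's algebraic trick. This rewrites $F$ as an HNN extension of $G*\dots*G$ in which $w$ has a special shape. The proof then applies a weight test to diagrams over the new presentation, with separate treatment of certain digons. For $k=2$ it also needs the car-crash lemma, with several cars on each face.

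Chen [Ch] reproved (a) and (c) as consequences of an Euler characteristic bound for surfaces in HNN extensions. That proof also passes to a different HNN splitting. It then uses a normal form for surfaces, a relative freeness condition on the edge groups, and linear programming duality.

Part (a) also follows from the recent preprint [OA], which proves injectivity even for $k=1$ using von Neumann algebra traces and a degree argument on unitary groups. That theorem does not assert (b) or (c).

### What is new

We work with the given presentation and the given word. The new ingredients are the height function (1) and Lemma 2. They replace the change of splitting and the machinery built on it. A single count covers (a), (b) and (c), treats $k=2$ and $k\ge3$ together, and gives $C=3/2$ for all $G$, $w$ and $k$ as in (c). The only background needed is the normal form theorem for free products and elementary surface topology, including transversality.

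Section 6 gives two by-products: proofs of the theorems of Klyachko and Cohen–Rourke, and a negative answer to the Question in [KL].

### Borrowed ideas

The pictures of Section 3 are standard and are dual to Howie's diagrams [Ho]. Orienting their arcs by an order goes back to Duncan and Howie [DH], and counting sign changes by Euler's formula goes back to Cauchy. The method was developed through the stackings of Louder and Wilton [LW], by Chen and Lodha [CL], and by González, Mittal and Wood [GMW]. Lemma 1 is a version of their count. Those papers obtain the order from orderability of the groups involved, whereas ours comes from the exponents of $w$ alone. The factor $1-1/r$ in (4) also appears in Chen's bound.

## 2. Heights

After conjugating $w$, we may assume that it is cyclically reduced:
$$w=t^{\varepsilon_1}g_1\,t^{\varepsilon_2}g_2\cdots t^{\varepsilon_n}g_n,\qquad g_i\in G,\quad\varepsilon_i=\pm1,\quad\sum\varepsilon_i=1 .$$
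Indices are taken modulo $n$, and $n$ is odd. From now on, *letter* means an occurrence of $t^{\pm1}$. In a cyclic word, a coefficient lying between two letters of opposite signs is a *turn*. Since $w$ is cyclically reduced, its turns are nontrivial elements of $G$.

**The case $n=1$.** Here $F=G*\langle w\rangle$ and $\widetilde G=G*\langle w\mid w^k\rangle$. By the normal form theorem, $G$ embeds and $\langle G,G^w\rangle=G*G^w$. Since $t=wg_1^{-1}$, conjugating by $g_1^{-1}$ gives (b).

For (c), rewrite $u$ using $|u|$ letters $w^{\pm1}$. If $u$ is trivial in $\widetilde G$ but not in $F$, its reduced form contains a subword $w^{\pm k}$. Deleting this subword and repeating gives $\operatorname{Area}(u)\le|u|/k$.

**Assume from now on that $n\ge3$.** Then $w$ has turns. Let $r\in\{2,3,\dots,\infty\}$ be the least order of a turn of $w$.

Give the $i$th coefficient the *height* $h_i$ and the $i$th letter the *height* $\ell_i$, where
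$$h_i=i-n(\varepsilon_1+\dots+\varepsilon_i),\qquad \ell_i=\tfrac12(h_{i-1}+h_i). \tag{1}$$
Unimodularity gives $h_n=h_0=0$, so these numbers are well defined on the cyclic word.

To see where (1) comes from, consider the periodic word $\cdots www\cdots$. The running exponent sum grows by one in each period. So the $i$th coefficient occurs exactly once with running sum zero, and $h_i$ is the position of that occurrence.

Since $h_i-h_{i-1}=1-n\varepsilon_i$, we have
$$h_{i-1}=\ell_i-\tfrac12+\varepsilon_i\tfrac n2,\qquad h_i=\ell_i+\tfrac12-\varepsilon_i\tfrac n2. \tag{2}$$
As $n$ is odd, each $\ell_i$ is an integer. Moreover, $h_i\equiv i$ and $2\ell_i\equiv 2i-1\pmod n$. Hence *$h_1,\dots,h_n$ are distinct integers, and so are $\ell_1,\dots,\ell_n$.*

## 3. The picture of a relation

In this section and the next, any $k\ge1$ is allowed. Fix a word $u$ that is trivial in $\widetilde G$ but not in $F$, and put $N=\operatorname{Area}(u)\ge1$.

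Let $Y$ be a connected CW complex with $\pi_1Y=G$, and let $X=Y\vee S^1$, so that $\pi_1X=F$. Represent words by loops in $X$, with each letter running once around $S^1$.

Let $S$ be a disc with $N$ holes. To say that $u$ is a product of $N$ conjugates of $w^{\pm k}$ is to say that there is a map $f\colon S\to X$ such that the outer boundary spells $u$ and each hole spells $w^k$, clockwise or anticlockwise. Fix such a map. The direction in which a boundary circle spells its word is its *reading direction*. The words "precedes" and "follows" refer to this direction.

Let $p$ be the midpoint of the loop $t$. By a homotopy fixing $\partial S$, make $f$ transverse to $p$. Then $f^{-1}(p)$ is a disjoint union of closed curves, which we ignore, and of $E$ *arcs* with ends on $\partial S$. These ends are the midpoints of the letters written on $\partial S$, and we simply call them letters.

The letters divide $\partial S$ into $2E$ intervals, called *corners*. Each corner carries a coefficient in $G$. (If $|u|=0$, the outer circle has no letters and no corners.) Letters and corners on the holes are *inner*, and the others are *outer*. Each inner letter or corner has an *index* $i\in\{1,\dots,n\}$, its place in $w$.

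The orientation of $S^1$ gives each arc a transverse *arrow*. At a letter $t$ the arrow points in the reading direction, and at a letter $t^{-1}$ it points the other way. So a corner is a turn exactly when the arrows at its two ends both point into it or both point out of it.

Cut $S$ along the arcs. Call the pieces *regions*, and let $V$ be the number of regions that are discs. The boundary of a disc region consists alternately of arcs and corners. We need three standard facts.

**(P1)** *$E-V\le N-1$.*

The Euler characteristics of the regions sum to $\chi(S)+E=1-N+E$. A region that is not a disc has Euler characteristic at most $0$.

**(P2)** *The product of the coefficients around a disc region is $1$ in $G$. Here a coefficient is inverted if its corner is traversed against the reading direction.*

Compose $f$ with the retraction $X\to Y$ that collapses $S^1$. The boundary of the disc maps to a loop representing this product.

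**(P3)** *No arc joins two inner letters with the same index.*

Suppose that an arc $\alpha$ does. The reading directions at its two ends point to the same side of $\alpha$. The boundary orientation of $S$ points to opposite sides of $\alpha$ at the two ends. So the ends lie on different holes, one read clockwise and the other anticlockwise.

Traversed anticlockwise from the ends of $\alpha$, these holes map to mutually inverse loops, and $f$ is constant on $\alpha$. Hence the boundary of a small disc neighbourhood of $\alpha$ and the two holes maps to a null-homotopic loop. Refilling this disc by a null-homotopy removes two holes. This contradicts $N=\operatorname{Area}(u)$.

## 4. Two lemmas

Give each inner letter $x$ of index $i$ the height $h(x)=\ell_i$. Give every outer letter the height $\min_i\ell_i+\frac12$.

On each arc, call the end of smaller height *low* and the other end *high*. By (P3), a tie occurs only when both ends are outer, and in that case we choose arbitrarily.

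A corner is a *switch* if one of its ends is low and the other is high. An inner switch is an *ascent* if it runs from low to high in the reading direction, and a *descent* otherwise. A *whirl* is a disc region all of whose corners are switches. Put
$$A=\#\{\text{ascents}\},\qquad B=\#\{\text{outer switches}\}\le|u|,\qquad Z=\#\{\text{whirls}\}.$$

**Lemma 1.** *We have $A\ge kN$ and $A+\frac12B-Z\le N-1$.*

*Proof.* Every copy of the lowest letter of $w$ is low, and every copy of the highest letter is high. These copies alternate $k$ times around each hole, so each hole has at least $k$ ascents. Each hole has equally many ascents and descents, so there are $2A+B$ switches in all.

Around a disc region, every arc supplies one low end and one high end. So the region has as many low–low corners as high–high corners. Unless it is a whirl, it therefore has at least two corners that are not switches. Counting corners gives
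$$2E\ge(2A+B)+2(V-Z).$$
Now apply (P1). ∎

**Lemma 2.** *Let $R$ be a whirl whose outer corners, if there are any, are all turns. Then every inner corner of $R$ is an ascent. If $R$ has no outer corners, then it has at least $r$ corners.*

*Proof.* Give each inner corner $c$ of index $i$ the height $h(c)=h_i$. If the letter $x$ is an end of $c$, then (2) says that
$$h(c)=h(x)+\sigma-\delta\,\tfrac n2. \tag{3}$$
Here $\sigma=\frac12$ if $c$ follows $x$, and $\sigma=-\frac12$ if $c$ precedes $x$. The sign $\delta$ is $1$ if the arrow at $x$ points into $c$, and $-1$ otherwise.

For an outer turn $c$, *define* $h(c)$ by (3) with $\sigma=0$. Both ends of $c$ give the same value, because they have the same height and the same $\delta$.

Low and high ends alternate around $R$. So we can walk around $R$ traversing every arc from low to high, and every corner from high to low. In one step we leave a corner $c$ at a low letter $x$, follow an arc to a high letter $x'$, and enter a corner $c'$. Let $\sigma,\delta$ and $\sigma',\delta'$ be the values in (3) for $(x,c)$ and $(x',c')$.

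The two corners lie on the same side of the arc, so $\delta=\delta'$. Also
$$h(x')-h(x)\ge|\sigma|+|\sigma'|.$$
Indeed, the left side is at least $1$ if both letters are inner, at least $\frac12$ if exactly one is inner, and $0$ if neither is. Therefore
$$h(c')-h(c)=h(x')-h(x)+\sigma'-\sigma\ \ge\ (|\sigma|-\sigma)+(|\sigma'|+\sigma')\ \ge\ 0 .$$

The walk closes up, so equality holds at every step. Thus all corners of $R$ have the same height, and $\sigma\ge0$ at every step. The latter says that every inner corner of $R$ follows its low end, so it is an ascent.

Now suppose that $R$ has $d$ corners, all inner. They have the same height, hence the same index $i$. Our walk traverses each of them against the reading direction, so (P2) gives $g_i^{-d}=1$. At each step $x$ has index $i$ and $x'$ has index $i+1$, so $\varepsilon_i=\delta=\delta'=-\varepsilon_{i+1}$. Thus $g_i$ is a turn, and $d\ge r$. ∎

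## 5. Proof of the theorem

By Lemma 2, every whirl contains an outer switch or at least $r$ ascents. Each corner belongs to just one region, so $Z\le A/r+B$, where $1/\infty=0$. Lemma 1 gives
$$N-1\ \ge\ \Bigl(1-\frac1r\Bigr)A-\frac B2\ \ge\ \Bigl(1-\frac1r\Bigr)kN-\frac{|u|}2 .$$
So every word $u$ that is trivial in $\widetilde G$ but not in $F$ satisfies
$$\kappa\cdot\operatorname{Area}(u)\le\frac{|u|}2-1,\qquad\text{where }\ \kappa=k\Bigl(1-\frac1r\Bigr)-1. \tag{4}$$

**Part (a).** Since $k\ge2$ and $r\ge2$, we have $\kappa\ge0$. Then (4) forces $|u|\ge2$. So no nontrivial element of $G$ is trivial in $\widetilde G$.

**Part (c).** If $k\ge3$, then $\kappa\ge\frac12$. If $G$ has no involutions, then $r\ge3$ and $\kappa\ge\frac13$. In both cases (4) gives $\operatorname{Area}(u)\le\frac32|u|$. Words that are already trivial in $F$ have area $0$.

**Part (b).** Suppose that the natural map $G*G^t\to\widetilde G$ has nontrivial kernel. By (a), the kernel meets each factor trivially. So it contains a cyclically reduced element
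$$u=(t^{-1}a_1t)\,b_1\cdots(t^{-1}a_mt)\,b_m,\qquad m\ge1,\quad a_j,b_j\in G\setminus\{1\}.$$
This word is nontrivial in $F$. In its picture, every outer corner is a turn with nontrivial coefficient.

By Lemma 2, every corner of a whirl is an ascent or an outer switch. Moreover, every whirl has at least two corners: a single inner corner is excluded by Lemma 2, and a single outer corner by (P2). Hence $Z\le\frac12(A+B)$. Lemma 1 now gives
$$N-1\ \ge\ \tfrac12A\ \ge\ \tfrac12kN\ \ge\ N,$$
a contradiction. ∎

## 6. Two by-products

### The case $k=1$

Inequality (4) was proved for all $k\ge1$. Take $k=1$ and $G$ torsion-free. If $n\ge3$, then $r=\infty$ and $\kappa=0$, so (4) again gives $|u|\ge2$. If $n=1$, then $\widetilde G=G$.

Thus $G$ embeds in $\langle G,t\mid w\rangle$, which is Klyachko's theorem [Kl]. Moreover, $t$ lies outside the image of $G$ unless $w$ is conjugate to some $tg$ with $g\in G$. This is the surjectivity theorem of Cohen and Rourke [CR] for unimodular words.

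### Involutions must be excluded when $k=2$

Our proof of (c) for $k=2$ uses only that no turn of $w$ is an involution. Klyachko and Lurye asked whether the hypothesis on involutions can be omitted altogether, and conjectured that it cannot. The following example confirms this. I have not found it in the literature.

**Proposition.** *Let $G=\langle g\mid g^2\rangle$, $w=gtgt^{-1}gt$ and $k=2$. Then $\widetilde G$ contains the trefoil knot group with index two, and is not hyperbolic relative to $G$.*

*Proof.* Map $F$ onto $\mathbb Z/2$ by $g\mapsto1$ and $t\mapsto0$. The kernel is free on $x=t$ and $y=gtg$, and conjugation by $g$ swaps $x$ and $y$. We have $w=yx^{-1}y\,g$, so
$$w^2=yx^{-1}y\cdot xy^{-1}x .$$
The conjugate of this word by $g$ is a cyclic permutation of it. Hence $\widetilde G$ has the index-two subgroup
$$K=\langle x,y\mid xy^{-1}x\,yx^{-1}y\rangle .$$

Pass to the free basis $z,s$ with $x=zsz$ and $y=sz$. The relator becomes $z^2s^2z$, so $K=\langle z,s\mid z^3s^2\rangle$ is the trefoil group.

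The element $s^2$ is central in $K$ and has infinite order. The element $zs$ has infinite order in $K/\langle s^2\rangle=\mathbb Z/3*\mathbb Z/2$. So $\langle s^2,zs\rangle\cong\mathbb Z^2$, and $\widetilde G$ is not hyperbolic. A group that is hyperbolic relative to a finite subgroup is hyperbolic, so $\widetilde G$ is not hyperbolic relative to $G$. ∎

## References

[Ch] L. Chen, *The Kervaire conjecture and the minimal complexity of surfaces*, arXiv:2302.09811.

[CL] L. Chen and Y. Lodha, *The Wiegold problem and free products of left-orderable groups*, arXiv:2510.26073.

[CR] M. M. Cohen and C. Rourke, *The surjectivity problem for one-generator, one-relator extensions of torsion-free groups*, Geom. Topol. 5 (2001), 127–142.

[DH] A. J. Duncan and J. Howie, *The genus problem for one-relator products of locally indicable groups*, Math. Z. 208 (1991), 225–237.

[GMW] A. González, T. Mittal and A. Wood, *One-relator products of left-orderable groups*, arXiv:2611.33084.

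[Ho] J. Howie, *The solution of length three equations over groups*, Proc. Edinburgh Math. Soc. 26 (1983), 89–96.

[Kl] A. A. Klyachko, *A funny property of a sphere and equations over groups*, Comm. Algebra 21 (1993), 2555–2575.

[KL] A. A. Klyachko and D. E. Lurye, *Relative hyperbolicity and similar properties of one-generator one-relator relative presentations with powered unimodular relator*, J. Pure Appl. Algebra 216 (2012), 524–534; arXiv:1010.4220.

[Le] Le Thi Giang, *The relative hyperbolicity of one-relator relative presentations*, J. Group Theory 12 (2009), 949–959.

[LW] L. Louder and H. Wilton, *Stackings and the W-cycles conjecture*, Canad. Math. Bull. 60 (2017), 604–612.

[OA] OpenAI, *The Kervaire theorem for groups*, preprint, 24 September 2026, github.com/openai/math.

[Os] D. V. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006), no. 843.
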